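\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\F{{\mathcal F}}
\def\T{{\mathcal T}}
\def\U{{\mathcal U}}
\def\V{{\mathcal V}}
\def\Z{{\mathcal Z}}
\def\eps{\varepsilon}

\begin{document}

\title[The growth alternative for linear and tropical matrices]{The growth alternative for linear and tropical matrix semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Ced\'o and Okni\'nski that a finitely generated semigroup of matrices over a field has subexponential growth if and only if it satisfies a non-trivial identity. For generic tropical $n$-by-$n$ matrices, this alternative holds exactly when $n\leq2$.
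\end{abstract}

\maketitle

\section{What is the problem?}

The \textit{growth function} $g(L)$ of a finitely generated semigroup counts the products of at most $L$ generators. The growth is \textit{subexponential} if $\log g(L)=o(L)$, and it is \textit{exponential} if $g(L)\geq c^L$ for some $c>1$ and all large $L$. This paper is concerned with the link between growth and identities in semigroups of matrices. That link was one reason to look for identities of \textit{tropical} matrices, which are multiplied with $\min$ and $+$ in place of the sum and the product. Finitely generated semigroups of tropical matrices grow polynomially~\cite{AP}, and non-trivial identities were indeed found by Izhakian and Margolis~\cite{IzMar} for order two, by Shitov~\cite{Sh} for order three, and by Izhakian and Merlet~\cite{IzMer} for all orders.

We study the opposite direction and ask whether an identity forces a matrix semigroup to grow slowly. Over a field, this is an older problem. By the theorems of Tits~\cite{Tits} and Rosenblatt~\cite{Ros}, a finitely generated linear group either grows polynomially or contains a free non-commutative subsemigroup. Semigroups are more complicated, since $2\times2$ integer matrices already produce intermediate growth~\cite{Ok}. Okni\'nski and Salwa~\cite{OS} proved that a finitely generated linear semigroup satisfies a non-trivial identity unless it contains a free non-commutative subsemigroup. Ced\'o and Okni\'nski~\cite{CO} then proposed the following \textit{growth alternative} and established it for matrices of order at most four. To the best of our knowledge, it has remained open for every larger order.

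\begin{conj}\label{conj}
A finitely generated semigroup of matrices over a field has subexponential growth if and only if it has no free non-commutative subsemigroup, that is, if and only if it satisfies a non-trivial identity.
\end{conj}

In the tropical setting, the question is of interest for \textit{generic} matrices, whose entries are independent real variables. Two words in generic matrices are equal precisely when they form an identity, so their growth measures how many identities there are. We obtain three results:

\noindent (1) Conjecture~\ref{conj} is true for every order and every field. Moreover, in the subexponential case $\log g(L)=O(L/\log\ldots\log L)$, with a number of logarithms that depends on the order only;

\noindent (2) this bound has the right form, as the number of logarithms must tend to infinity with the order;

\noindent (3) generic tropical matrices grow subexponentially if they are triangular or have order two. For order three and higher, they grow exponentially once there are sufficiently many generators, in spite of the identities of~\cite{IzMer, Sh}.

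\medskip

Section~2 fixes the notation and contains a counting lemma. In Section~3, we estimate the number of products of weighted elements in a nilpotent group that need not be finitely generated. Section~4 transfers this estimate to products of matrices of constant rank, and Section~5 deduces (1) and (2). The two halves of (3) occupy Sections~6 and~7, which can be read independently of Sections~3--5 except for the last corollary. Section~8 indicates the origin of the ideas we use, and Section~9 lists some remaining questions.

\section{Preliminaries}

We write $K^{n\times n}$ for the multiplicative semigroup of matrices over a field $K$, and we call its subsemigroups \textit{linear}. An identity $\U=\V$ is \textit{non-trivial} if the words $\U$ and $\V$ are different. For a semigroup $S$, we denote by $\F_d(S)$ the free semigroup on $d$ letters modulo all identities of $S$. Every $d$-generated semigroup that satisfies the identities of $S$ is a quotient of $\F_d(S)$. We will use the following result.

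\begin{thm}\cite{OS}\label{thmOS}
A finitely generated linear semigroup with no free non-commutative subsemigroup satisfies a non-trivial identity.
\end{thm}

For $k\geq1$, let $\lambda_k$ be the $k$th iterate of the natural logarithm. A nonnegative function $f$ on the positive integers is called \textit{$k$-slow} if there is $C$ such that
$$f(L)\leq\exp\left(CL/\lambda_k(L)\right)$$
for all large $L$. Sums and products of $k$-slow functions are $k$-slow. If $f$ is $k$-slow, then $f(2L)$ is $k$-slow and $f$ is $(k+1)$-slow.

\begin{lem}\label{lemcount}
Let $f$ be $k$-slow, and put $M=\lfloor(\log L)^{1/3}\rfloor$. Then the sum of the products $f(m_1)\ldots f(m_s)$ over all sequences of integers $m_i\geq M$ with $m_1+\ldots+m_s\leq L$ is a $(k+1)$-slow function of $L$.
\end{lem}

\begin{proof}
Such a sequence is determined by its partial sums, which form a subset of $\{1,\ldots,L\}$ of size at most $L/M$. So there are at most $(eM)^{L/M}$ sequences, and this quantity is $2$-slow. For large $L$, every product is at most $\exp(CL/\lambda_k(M))$, and we have $\lambda_k(M)\geq\lambda_{k+1}(L)/4$.
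\end{proof}

A \textit{filtration} $B$ in a monoid is a chain $B_1\subset B_2\subset\ldots$ of finite subsets; it is $k$-slow if the function $|B_L|$ is. We define a new filtration $B^*$ by
$$B^*_L=\{b_1\ldots b_s:\ s\geq0,\ b_i\in B_{m_i},\ m_1+\ldots+m_s\leq L\},$$
and we refer to $m_i$ as the \textit{weight} of the $i$th factor.

\section{Some properties of nilpotent groups}

The groups that occur inside a finitely generated linear semigroup need not be finitely generated, so the polynomial growth of nilpotent groups is of no direct use. The next lemma replaces it, and it is the key step in our proof of Conjecture~\ref{conj}.

\begin{lem}\label{lemcentral}
Let $Z$ be a central subgroup of a group $G$, and let $B$ be a $k$-slow filtration in $G$. If the image of $B^*$ in $G/Z$ is $k$-slow, then $B^*$ is $(k+1)$-slow.
\end{lem}

\begin{proof}
\textit{Step~1.} There is $D\geq1$ with $|B_m|\leq D^m$ for all $m$. Since there are $2^m$ sequences of positive integers with sum at most $m$, we get $|B_m^*|\leq E^m$, where $E=2D$. We write $\overline{x}$ for the image of $x\in G$ in $G/Z$ and fix a representative $\sigma(\overline{x})$ of every coset. Thus $x=\sigma(\overline{x})z(x)$ with $z(x)\in Z$.

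\textit{Step~2.} Let $L$ be large, put $M=\lfloor(\log L)^{1/3}\rfloor$, and consider a product $x\in B_L^*$. Reading it from the left, we close a \textit{block} as soon as the total weight of the factors in it reaches $M$. We obtain $x=x_1\ldots x_sy$, where the block $x_i$ has total weight $m_i\geq M$ and $y\in B^*_M$. Since $Z$ is central,
\begin{equation}\label{eqcentral}
x=\sigma(\overline{x_1})\ldots\sigma(\overline{x_s})\cdot z(x_1)\ldots z(x_s)\cdot y,
\end{equation}
and the order of the elements $z(x_i)$ does not matter. We call a block \textit{long} if $m_i>M^2$, and \textit{short} otherwise. By~\eqref{eqcentral}, the element $x$ is determined by

\noindent (a) the sequence $\overline{x_1},\ldots,\overline{x_s}$,

\noindent (b) the sequence of the long blocks, viewed as elements of $G$,

\noindent (c) the element $y$ and the multiset of the short blocks.

\textit{Step~3.} The element $\overline{x_i}$ lies in the image of $B^*_{m_i}$, so the number of possibilities for (a) is $(k+1)$-slow by Lemma~\ref{lemcount}. If a long block has weight $m$, then its factors other than the last have total weight less than $M<\sqrt m$. Hence it takes at most $E^{\sqrt m}|B_m|$ values. This function of $m$ is $k$-slow, so Lemma~\ref{lemcount} applies to (b) as well. Finally, $y$ and the short blocks lie in the set $B^*_{M^2}$, which has at most $E^{M^2}\leq\sqrt L$ elements. There are thus at most $\sqrt L\,(L+1)^{\sqrt L}$ possibilities for (c), and this quantity is $1$-slow.
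\end{proof}

\begin{thm}\label{thmgroup}
Let a group $G$ have a nilpotent subgroup $H$ of finite index and of class at most $c$. If a filtration $B$ in $G$ is $k$-slow, then $B^*$ is $(k+c)$-slow.
\end{thm}

\begin{proof}
For $G=H$ we use induction on $c$, the case $c=0$ being trivial. The image of $B^*$ in the quotient of $G$ by its center is $(k+c-1)$-slow by the inductive assumption. The filtration $B$ is $(k+c-1)$-slow too, so Lemma~\ref{lemcentral} gives the result.

In general, let $T\ni1$ be a set of representatives of the right cosets of $H$. The sets $B'_m=H\cap TB_mT^{-1}$ form a $k$-slow filtration in $H$. If $t_i\in T$ represents $Hb_1\ldots b_i$ and $t_0=1$, then
$$b_1\ldots b_s=(t_0b_1t_1^{-1})\ldots(t_{s-1}b_st_s^{-1})\,t_s,$$
which shows that $B_L^*\subset (B')_L^*\,T$.
\end{proof}

The following fact is known, see~\cite{Ok}. We include a proof, based on the standard theory of algebraic groups~\cite{Hum}, because we need the bound on the class.

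\begin{lem}\label{lemalg}
Let a subsemigroup $T$ of $\operatorname{GL}_r(K)$ satisfy a non-trivial identity. Then the group generated by $T$ has a nilpotent subgroup of finite index and of class at most $r$.
\end{lem}

\begin{proof}
We can assume that $K$ is algebraically closed and contains an element $t$ transcendental over the prime field. The Zariski closure of $T$ in $\operatorname{GL}_r(K)$ is a closed subsemigroup and hence a group, and it satisfies the same identity. Its identity component $H$ has finite index in it.

Suppose $H$ is not nilpotent. Then a Borel subgroup of $H$ is not nilpotent either. Its unipotent radical has a series of subgroups, normal in the Borel subgroup, with quotients isomorphic to $(K,+)$. A maximal torus acts on one of these quotients by a non-trivial character, for otherwise the series would be central. So the group of all maps $z\mapsto az+b$ with $a\neq0$ is a quotient of a subgroup of $H$. This is impossible because the maps $z\mapsto tz$ and $z\mapsto tz+1$ generate a free semigroup.

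Thus $H$ is connected and nilpotent, so it is the direct product of a torus and a unipotent group. The latter is conjugate to a group of unitriangular matrices, and the class of $H$ is at most $r$.
\end{proof}

\section{Products of matrices of constant rank}

In this section, a semigroup $S\subset K^{n\times n}$ satisfies a non-trivial identity, and $r\in\{1,\ldots,n\}$ is fixed. For every $a\in S$ of rank $r$, we choose a factorization $a=P_aQ_a$ with $P_a\in K^{n\times r}$ and $Q_a\in K^{r\times n}$. These elements $a$ are the vertices of a directed graph $\Gamma$, in which $a\to b$ is an edge if $ab$ has rank $r$. Equivalently, the $r\times r$ matrix $\gamma(a,b)=Q_aP_b$ is invertible. We call this matrix the \textit{label} of the edge, and the label of a walk is the product of the labels of its edges. Note that
\begin{equation}\label{eqwalk}
a_1\ldots a_s=P_{a_1}\gamma(a_1,a_2)\ldots\gamma(a_{s-1},a_s)Q_{a_s}.
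\end{equation}
By a \textit{component} of $\Gamma$ we mean a strongly connected component.

\begin{lem}\label{lemcomp}
Let $N=\binom nr$. At most $N$ components of $\Gamma$ contain an edge, and every walk has at most $2N$ edges that join different components.
\end{lem}

\begin{proof}
By the Cauchy--Binet formula, $\det(Q_aP_b)$ is the scalar product of two vectors in $K^N$, one depending on $a$ and the other on $b$. So there is no list of $N+1$ edges $a_i\to b_i$ such that $a_i\to b_j$ is a non-edge whenever $i>j$. Indeed, the matrix with entries $\det(Q_{a_i}P_{b_j})$ would be triangular with nonzero diagonal, while its rank is at most $N$.

If $N+1$ components contained edges, we would get such a list by taking an edge in each and ordering them so that no walk leads from a later component to an earlier one. If a walk had $2N+1$ edges $e_1,e_2,\ldots$ joining different components, listed in their order on the walk, then $e_1,e_3,\ldots,e_{2N+1}$ would be such a list. In fact, an edge from the tail of $e_i$ to the head of $e_j$ with $i\geq j+2$ would put $e_{j+1}$ on a closed walk.
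\end{proof}

\begin{lem}\label{lemgauge}
Let a component $C$ contain an edge. Then there are a group $G\subset\operatorname{GL}_r(K)$ and matrices $u_a\in\operatorname{GL}_r(K)$, for $a\in C$, such that $u_a\gamma(a,b)u_b^{-1}\in G$ for every edge $a\to b$ in $C$. The group $G$ has a nilpotent subgroup of finite index and of class at most $r$.
\end{lem}

\begin{proof}
Fix $o\in C$, and let $T$ be the semigroup of labels of the non-empty closed walks at $o$. If the walk $o\to a_1\to\ldots\to a_s\to o$ has label $\tau$, then the element $x=oa_1\ldots a_s$ of $S$ satisfies $xP_o=P_o\tau$. Given several such pairs $(x_i,\tau_i)$ and a word $\U$, we obtain $\U(x_1,x_2,\ldots)P_o=P_o\,\U(\tau_1,\tau_2,\ldots)$. Since $P_o$ has rank $r$, every identity of $S$ holds in $T$. So Lemma~\ref{lemalg} applies to the group $G$ generated by $T$.

Now let $u_a$ be the label of some non-empty walk from $o$ to $a$, and $v_a$ the label of some walk from $a$ to $o$. Then $u_a\gamma(a,b)u_b^{-1}=(u_a\gamma(a,b)v_b)(u_bv_b)^{-1}$, and both brackets belong to $T$.
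\end{proof}

\begin{thm}\label{thmrank}
Let $B$ be a $k$-slow filtration consisting of rank-$r$ elements of $S$. Then the number of rank-$r$ matrices in $B_L^*$ is $(k+r)$-slow.
\end{thm}

\begin{proof}
A non-empty product of rank $r$ corresponds to a walk in $\Gamma$. By Lemma~\ref{lemcomp}, it splits into at most $2N+1$ subproducts, each having all its factors in one component. So it suffices to count these subproducts. Those with one factor lie in $B_L$, and every other one belongs to one of at most $N$ components that contain an edge.

Let $C$ be such a component. In the notation of Lemma~\ref{lemgauge}, let $D_m$ consist of the matrices $u_a\gamma(a,b)u_b^{-1}$ over all edges $a\to b$ with $a,b\in C\cap B_m$. Since $|D_m|\leq|B_m|^2$, we have a $k$-slow filtration in $G$, and $D^*$ is $(k+r)$-slow by Theorem~\ref{thmgroup}. An edge between factors of weights $m$ and $m'$ contributes an element of $D_{m+m'}$. Therefore~\eqref{eqwalk} shows that a subproduct in $C$ has the form $P_au_a^{-1}xu_bQ_b$ with $a,b\in B_L$ and $x\in D^*_{2L}$. There are at most $|B_L|^2|D^*_{2L}|$ such matrices.
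\end{proof}

\section{The main result}

We can now prove Conjecture~\ref{conj} in a quantitative form.

\begin{thm}\label{thmmain}
Let $K$ be a field, let $S\subset K^{n\times n}$ be a finitely generated semigroup with growth function $g$, and put $k=1+n(n+1)/2$. The following are equivalent:

\noindent (i) $S$ has no free non-commutative subsemigroup;

\noindent (ii) $S$ satisfies a non-trivial identity;

\noindent (iii) $\log g(L)=O(L/\lambda_k(L))$;

\noindent (iv) $S$ has subexponential growth.
\end{thm}

\begin{proof}
The implications (iii)$\Rightarrow$(iv)$\Rightarrow$(i) are clear, and (i)$\Rightarrow$(ii) is Theorem~\ref{thmOS}. Let us assume (ii). Denote by $X$ the generating set, and by $Y_r(L)$ the set of all matrices of rank at least $r$ that are products of at most $L$ generators, the empty product included. We prove by descending induction on $r\geq1$ that $|Y_r(L)|$ is $k_r$-slow, where
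$$k_r=1+n+(n-1)+\ldots+r.$$
For $r=n$, this is Theorem~\ref{thmrank} applied to the constant filtration formed by the invertible elements of $X$.

For $r<n$, let $B_m$ be the set of rank-$r$ matrices in $Y_{r+1}(m)X$. This filtration is $k_{r+1}$-slow by the inductive assumption. Consider a word in $X$ of length at most $L$ whose value has rank $r$; all its factors have rank at least $r$. We cut off its shortest prefix of rank $r$, and we repeat this while possible. The word becomes $b_1\ldots b_sy$ with $y\in Y_{r+1}(L)$. If $b_i$ has length $m_i$, then its value lies in $B_{m_i}$, because deleting its last letter increases the rank. So $b_1\ldots b_s$ is a rank-$r$ element of $B_L^*$, and the number of its possible values is $k_r$-slow by Theorem~\ref{thmrank}. This completes the induction. Since $g(L)\leq|Y_1(L)|+1$, we obtain (iii).
\end{proof}

The theorem also applies to the generic elements of a linear semigroup.

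\begin{cor}\label{corvar}
Let a linear semigroup $S$, not necessarily finitely generated, satisfy a non-trivial identity. Then $\F_d(S)$ has subexponential growth for every $d$.
\end{cor}

\begin{proof}
Let $S\subset K^{n\times n}$, and let $R$ be the $K$-algebra of functions on $S^d$ generated by the matrix entries. The $d$ projections $S^d\to S$ are matrices over $R$, and they generate $\F_d(S)$. Being reduced and Noetherian, $R$ embeds in a finite product of extensions of $K$, and these embed in a common field. Passing to block diagonal matrices, we see that $\F_d(S)$ is linear, so Theorem~\ref{thmmain} applies.
\end{proof}

Let us show that no fixed number of logarithms is enough for all orders.

\begin{thm}\label{thmsharp}
For every $n\geq3$, some finitely generated semigroup of $n\times n$ matrices over a field satisfies a non-trivial identity and has $\log g(L)\geq cL/\lambda_{n-2}(L)$ for some $c>0$ and all large $L$.
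\end{thm}

\begin{proof}
Let $S_1$ be the monoid of the powers of $2$ in $\Q$. Given a monoid $S_n$ of $n\times n$ matrices, we adjoin new indeterminates $x_i,y_i,z$ to the field and put $P=(y_1,\ldots,y_n,1)^\top$ and $Q=(x_1,\ldots,x_n,z)$. We define $S_{n+1}$ as the monoid generated by $E=PQ$ and the matrices $\hat s=\operatorname{diag}(s,1)$ with $s\in S_n$. Every element $A$ of $S_{n+1}$ that is not of the form $\hat s$ has rank at most one, so it satisfies $AABA=ABAA$ for every $B$. By induction, $S_n$ has no free non-commutative subsemigroup, and Theorem~\ref{thmOS} provides an identity.

The elements $f_s=Q\hat sP=z+\sum_{i,j}x_is_{ij}y_j$ are pairwise different monic linear polynomials in $z$. Hence the matrix $E\hat s_1E\ldots E\hat s_tE=f_{s_1}\ldots f_{s_t}E$ determines the multiset $\{s_1,\ldots,s_t\}$. Denoting by $g_n$ the growth function of $S_n$, we get
\begin{equation}\label{eqlower}
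g_{n+1}\bigl(t(m+1)+1\bigr)\geq\binom{g_n(m)}{t}\geq\left(\frac{g_n(m)}{t}\right)^t\qquad\text{for }1\leq t\leq g_n(m).
\end{equation}
Taking $m=2t$, we see that $\log g_2(m)\geq c\sqrt m$ for large $m$, and the same bound holds for $g_n\geq g_2$. For $n\geq2$, take $m=\lceil C\log^2L\rceil$ and $t=\lfloor(L-1)/(m+1)\rfloor$, where $C$ is so large that $g_n(m)\geq L^2$. Then~\eqref{eqlower} gives
$$\frac{\log g_{n+1}(L)}{L}\geq\frac{\log g_n(m)}{3m}$$
for large $L$. This proves the claim for $S_3$, and then for all orders by induction, because $\lambda_k(m)=O(\lambda_{k+1}(L))$.
\end{proof}

\section{Growth for triangular and $2\times2$ tropical matrices}

From now on, all matrix products are tropical, so $[AB]_{ij}=\min_t\{A_{it}+B_{tj}\}$. We denote by $\R^{n\times n}$ the semigroup of real matrices with this product, so $\F_d(\R^{n\times n})$ is generated by $d$ generic tropical matrices. We write $\T_n$ for the semigroup of matrices over $\R\cup\{\infty\}$ that have $\infty$ below the diagonal. If matrices are assigned to the letters, the $(i,j)$th entry of the value of a word $w$ is the least weight of a \textit{path} from state $i$ to state $j$ that reads $w$. Here a step from $i'$ to $j'$ has as its weight the $(i',j')$th entry of the current letter.

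For a word $w=w_1\ldots w_L$ on $d$ letters, we denote by $x_p\in\R^d$ the vector that counts the occurrences of each letter in $w_1\ldots w_p$. A finite set is \textit{in convex position} if all its points are vertices of its convex hull. Let $h(R)$ be the largest size, over all words, of a subset in convex position of at most $R$ consecutive vectors $x_p$.

\begin{lem}\label{lemconvex}
For every fixed $d$, we have $h(R)=o(R)$.
\end{lem}

\begin{proof}
Fix $\delta>0$, let $R$ be large, and let $Y$ consist of at least $\delta R$ out of $R$ consecutive vectors. At least $\delta R/3$ pairs of neighboring elements of $Y$ have indexes differing by at most $2/\delta$, and the differences of these pairs take at most $(2/\delta+1)^d$ values. So there is $v_1\neq0$ for which $\{y\in Y:y+v_1\in Y\}$ has at least $\delta'R$ elements, where $\delta'>0$ depends on $\delta$ and $d$ only. Applying this argument $d+1$ times, we find $y$ and nonzero $v_1,\ldots,v_{d+1}$ such that $y+\sum_{i\in I}v_i\in Y$ for every set $I$ of indexes.

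Take a non-trivial relation $\sum c_iv_i=0$, and put $I=\{i:c_i>0\}$ and $z=y+\sum_{i\in I}v_i$. The points $z-v_i$ with $i\in I$ and $z+v_i$ with $i\notin I$ belong to $Y\setminus\{z\}$, and their mean with weights $|c_i|$ is $z$. So $Y$ is not in convex position.
\end{proof}

\begin{thm}\label{thmtri}
The semigroup $\F_d(\T_n)$ has subexponential growth for all $d$ and $n$.
\end{thm}

\begin{proof}
\textit{Step~1.} A path of finite weight changes its state at some positions $p_1<\ldots<p_\ell$ with $\ell<n$. Once the matrices, the states visited and the letters at these positions are fixed, its weight is an affine function of $x_{p_1},\ldots,x_{p_\ell},x_L$. So the image of $w$ in $\F_d(\T_n)$ is determined by $x_L$ and the polytopes
$$\Pi_u=\operatorname{conv}\{(x_{p_1},\ldots,x_{p_\ell}):\ p_1<\ldots<p_\ell,\ w_{p_1}\ldots w_{p_\ell}=u\},$$
where $u$ runs over the non-empty words of length less than $n$; compare~\cite{DJK, JT}.

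\textit{Step~2.} Fix $\eps>0$, and consider integers $1=R_0<R_1<\ldots<R_n$. For each $i<n$, we split $\{1,\ldots,L\}$ into intervals of length $R_{i+1}$, the last one possibly shorter. The \textit{$i$-type} of a position $p$ consists of the interval containing $p$ and the factor $w_p\ldots w_{p+nR_i}$, which is truncated if $w$ ends earlier. We call $p$ \textit{$i$-extreme} if $x_p$ is a vertex of the convex hull of all $x_q$ with $q$ of the same $i$-type. In this case, we \textit{mark} the positions of $w$ from $p$ to $p+nR_i$. For a given $i$, we mark at most
$$(nR_i+1)\,(d+1)^{nR_i+1}\,h(R_{i+1})\left(L/R_{i+1}+1\right)$$
positions. By Lemma~\ref{lemconvex}, we can choose $R_1,\ldots,R_n$ in turn so that at most $\eps L$ positions are marked in total whenever $L\geq R_n$.

\textit{Step~3.} Let $p_1<\ldots<p_\ell$ give a vertex of $\Pi_u$. There is $i<n$ such that no difference $p_{j+1}-p_j$ lies in $(R_i,R_{i+1}]$. So the positions split into clusters, with gaps at most $R_i$ inside a cluster and greater than $R_{i+1}$ between clusters. Let $p$ be the first position of a cluster; the cluster lies between $p$ and $p+nR_i$. If $q$ has the same $i$-type as $p$, then moving this cluster by $q-p$ preserves the order of the positions and the letters at them. The move adds $x_q-x_p$ to every vector of the cluster and leaves the other vectors unchanged. Since we started from a vertex, $p$ is $i$-extreme. Thus all of $p_1,\ldots,p_\ell$ are marked.

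\textit{Step~4.} By Step~3, the polytopes are determined by the letters $w_p$ and the vectors $x_p$ at the marked positions. Every coordinate of $x_p$ is a non-decreasing function of $p$, so there are at most $\sum_{s\leq\eps L}d^s\binom{L+s}{s}^d$ possibilities for these data. For large $L$, this sum is at most $e^{\delta L}$, where $\delta\to0$ as $\eps\to0$. As $x_L$ takes polynomially many values, the result follows.
\end{proof}

We call $A\in\R^{2\times2}$ \textit{singular} if $A_{11}+A_{22}=A_{12}+A_{21}$, which means that $A$ is the tropical product of a column and a row. The smaller of these two sums is the \textit{permanent} of $A$. By Theorem~2 and Corollary~3 of~\cite{Sh}, if $AB$ is nonsingular, then $A$ and $B$ are nonsingular and their permanents add up to that of $AB$.

\begin{lem}\label{lemnonsing}
There is a map $\Phi$ on the words on $d$ letters that takes $e^{o(m)}$ values on the words of length $m$ and has the following property. If $\Phi(u)=\Phi(v)$ and an assignment of matrices from $\R^{2\times2}$ gives nonsingular values to both $u$ and $v$, then these values are equal.
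\end{lem}

\begin{proof}
For a subset $\Sigma$ of the alphabet, let $u^\Sigma$ be the word on $2d$ letters obtained by attaching to each letter of $u$ the parity of the number of preceding letters from $\Sigma$. We define $\Phi(u)$ as the list of the images of all the words $u^\Sigma$ in $\F_{2d}(\T_2)$. The bound on the number of values follows from Theorem~\ref{thmtri}.

Given an assignment, let $\Sigma$ consist of the letters whose matrices $A$ satisfy $A_{12}+A_{21}<A_{11}+A_{22}$. To a letter $x$ with attached parity $e$ we assign the matrix of $x$, with rows swapped if $e$ is odd, and with columns swapped if the parity after reading $x$ is odd. Each new matrix has its permanent on the diagonal. The value of $u^\Sigma$ equals that of $u$, except that the columns are swapped if $u$ has an odd number of letters from $\Sigma$. This number is determined by $\Phi(u)$.

If the value of $u$ is nonsingular, then the permanent of every factor of $u^\Sigma$ is the sum of all diagonal entries of its letters. The $i$th diagonal entry of this factor is at most the sum of the $i$th diagonal entries of the letters, so equality must hold for both $i$. It follows that a path gains nothing by leaving a state and returning to it. Hence the entries $(1,1)$, $(1,2)$, $(2,2)$ of the value of $u^\Sigma$ do not change if the $(2,1)$ entries of all letters are replaced by $\infty$. These three entries are thus determined by $\Phi(u)$, and so is the fourth by symmetry.
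\end{proof}

\begin{thm}\label{thm2x2}
The semigroup $\F_d(\R^{2\times2})$ has subexponential growth for every $d$.
\end{thm}

\begin{proof}
\textit{Step~1.} Fix $\eps>0$, choose $m$ such that $\Phi$ takes at most $e^{\eps m}$ values on the words of length $m$, and let $R$ be a large integer. We cut a word $w$ of length $L$ into blocks of length $m$ and a shorter tail. For a set $\Z$ of words of length $m$, a \textit{$\Z$-passage} is a part of $w$ that runs from a block in $\Z$ to the next such block, inclusive. It is \textit{long} if the indexes of these two blocks differ by more than $R$, and \textit{short} otherwise. We record the tail and the value of $\Phi$ on each block. For every $\Z$, we also record

\noindent (a) the multiset of the short $\Z$-passages,

\noindent (b) the indexes and contents of the two end blocks of each long $\Z$-passage,

\noindent (c) the indexes and contents of the first and last blocks in $\Z$, if there are any.

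For fixed $m$ and $R$, the data (a) and (c) take polynomially many values, and (b) takes at most $(eR\,d^m)^{2L/R}$ values. The number of sets $\Z$ depends on $d$ and $m$ only. So, for a suitable $R$ and all large $L$, there are at most $e^{2\eps L}$ records.

\textit{Step~2.} Fix an assignment, and let $\Z$ be the set of words of length $m$ with singular values. We write the value of each $z\in\Z$ as a column $P_z$ times a row $Q_z$. If no block of $w$ lies in $\Z$, then the record determines the value of $w$ by Lemma~\ref{lemnonsing}. Otherwise, the value of $w$ is $XP_{z'}Q_{z''}Y$ with a number added to all its entries. Here $z'$ and $z''$ are the first and last blocks in $\Z$, and $X$ and $Y$ are the values of the parts before and after them. The added number is the sum of the $1\times1$ matrices $Q_zWP_{\tilde z}$ over all passages, where $z,\tilde z$ are the end blocks and $W$ is the value of the part between them. The short passages are known from (a). The blocks that occur in $X$, in $Y$ and inside the long passages are nonsingular and have known indexes, so their values are determined by Lemma~\ref{lemnonsing}. Thus any two words with the same record form an identity.
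\end{proof}

\section{Growth for $3\times3$ tropical matrices}

We now show that Corollary~\ref{corvar} has no tropical analogue for order three. We will store $2^J$ arbitrary bits in a word of length $O(2^J)$ so that each bit can be read off by suitable $3\times3$ matrices. The address of the bit is held in the digits of their entries.

\begin{thm}\label{thm3x3}
For $n\geq3$ and $d\geq19$, the semigroup $\F_d(\R^{n\times n})$ has exponential growth.
\end{thm}

\begin{proof}
\textit{Step~1.} We use the nineteen letters $a_0,\ldots,a_6,c_0,\ldots,c_6,b,h,z,e_0,e_1$. Given $j\geq0$, write $j=7(i-1)+t$ with $i\geq1$ and $0\leq t\leq6$, and put $N=8^i$. For either choice of the sign, the numbers $y_v=4v^2+1\pm(-1)^v$ are nonnegative and increase with $v\geq0$. We define
$$G_j^\pm=c_t^{N^2}\,b^{y_0}\,h\left(\prod_{v=1}^N a_t^N\,b^{y_v-y_{v-1}}\,h\right)z.$$
The length of this word is $O(N^2)=O(2^{6j/7})$. For a binary string $\xi$ of length $2^j$, we define a word $W_j(\xi)$ by
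$$W_0(\xi)=e_\xi,\qquad W_{j+1}(\xi'\xi'')=W_j(\xi')\,G_j^+\,W_j(\xi'')\,G_j^-.$$
The length of $W_j$ divided by $2^j$ increases by $O(2^{-j/7})$ at the $j$th step, so $W_J$ has length $O(2^J)$. It therefore suffices to prove that the $2^{2^J}$ words $W_J(\xi)$ are pairwise different in $\F_d(\R^{n\times n})$.

\textit{Step~2.} Fix an address $p=\sum_{j<J}p_j2^j$ with $p_j\in\{0,1\}$, and put $p_j=0$ for $j\geq J$. We set
$$\theta_t=\sum_{i\geq1}p_{7(i-1)+t}\,8^{-i}\qquad\text{for }t=0,\ldots,6.$$
With $j,i,t,N$ related as in Step~1, we have $N\theta_t=v_j+\varphi_j$, where $v_j\in\{0,\ldots,N\}$ has the same parity as $p_j$ and $0\leq\varphi_j\leq1/7$. We also define $T_J=0$ and $T_j=(T_{j+1}-8\varphi_j^2)/2$ for $j<J$, so that $-8/49\leq T_j\leq0$.

We assign to the letters the $3\times3$ matrices with the following finite entries:

\noindent (1) every letter has the $(3,3)$ entry $0$;

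\noindent (2) the letters $a_t,b,c_t,h$ have the $(2,2)$ entry $0$, and their $(1,1)$ entries are $-8\theta_t$, $1$, $4\theta_t^2$, $0$, respectively;

\noindent (3) the letter $h$ has the $(1,2)$ entry $0$, and $z$ has the $(2,1)$ entry $-1$;

\noindent (4) the letters $e_0,e_1$ have the $(1,1)$ entry $T_0$, and their $(1,3)$ entries are $0$ and $1/2$, respectively.

\noindent All other entries are $\infty$.

\textit{Step~3.} A path of finite weight that reads $G_j^\pm$ from state $1$ must pass to state $2$ at one of the letters $h$ and return to state $1$ at $z$. Number the letters $h$ by $v=0,\ldots,N$. The path that uses the $v$th of them has weight
$$4\theta_t^2N^2-8\theta_tNv+y_v-1=4(v-N\theta_t)^2\pm(-1)^v.$$
This is at most $4/49+1$ for $v=v_j$, and at least $144/49-1$ for every other $v$. So the least weight is
$$\beta_j^\pm=4\varphi_j^2\pm(-1)^{p_j}.$$
Since $2T_j+\beta_j^++\beta_j^-=T_{j+1}$, we see by induction that the $(1,1)$ entry of $W_j(\xi)$ is $T_j$ for every $\xi$ and every $j\leq J$.

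\textit{Step~4.} Let $\xi=\xi_0\ldots\xi_{2^J-1}$. A path of finite weight from $1$ to $3$ that reads $W_J(\xi)$ enters state $3$ at the letter storing some bit $\xi_q$, and it collects no weight afterwards. If $q=\sum q_j2^j$ in binary, then the prefix before this letter consists of one factor of the form $W_jG_j^+$ for each $j$ with $q_j=1$. Denoting $\kappa_j=T_j+\beta_j^+$, we obtain
$$[W_J(\xi)]_{13}=\min_q\left\{\sum_{j<J}q_j\kappa_j+\frac{\xi_q}{2}\right\}.$$
We have $|\kappa_j-(-1)^{p_j}|\leq8/49$, so $\kappa_j<-1/2$ if $p_j=1$ and $\kappa_j>1/2$ if $p_j=0$. For $q\neq p$, the sum $\sum q_j\kappa_j$ thus exceeds $\sum p_j\kappa_j$ by more than $1/2$. Therefore
$$[W_J(\xi)]_{13}=\sum_{j<J}p_j\kappa_j+\frac{\xi_p}{2},$$
and our matrices separate any two words whose strings differ at the address $p$. This entry does not change if we pad the matrices to order $n$ with $\infty$ and then replace $\infty$ by a sufficiently large real number.
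\end{proof}

\begin{rem}
For $n\geq57$, two generators are enough. Number the nineteen letters by $s=0,\ldots,18$ and replace the $s$th letter by $x^sy$. Take the pairs $(i,s)$ as states. Let $x$ lead from $(i,s)$ to $(i,s+1)$ with weight $0$ if $s<18$, and let $y$ lead from $(i,s)$ to $(i',0)$ with the $(i,i')$ entry of the $s$th letter as its weight.
\end{rem}

As a consequence, the identities of tropical $3\times3$ matrices cannot be reduced to the triangular, the $2\times2$ and the linear cases. Note that the last of these includes all finite semigroups.

\begin{cor}
Let $S$ be a linear semigroup satisfying a non-trivial identity, and let $n\geq1$. Then some identity holds in $S$, in $\T_n$ and in $\R^{2\times2}$, but fails in $\R^{3\times3}$.
\end{cor}

\begin{proof}
By Corollary~\ref{corvar} and Theorems~\ref{thmtri} and~\ref{thm2x2}, the words of length at most $L$ on nineteen letters fall into $e^{o(L)}$ classes modulo the common identities of the first three semigroups. For large $L$, Theorem~\ref{thm3x3} shows that one of these classes contains two words that are different in $\F_{19}(\R^{3\times3})$.
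\end{proof}

\section{A comment on earlier work}

The closest predecessor of Theorem~\ref{thmmain} is the paper~\cite{CO}, and the plan of deriving the growth alternative from a counting property of groups is due to its authors. The ingredient that lets us pass from order four to all orders is Theorem~\ref{thmgroup}. It covers every nilpotency class, and its conclusion has the same form as its assumption, so it can be applied once for each rank. For finitely generated groups, it is known that central extensions preserve subexponential growth, see~\cite{Zh}; Lemma~\ref{lemcentral} is a weighted and quantitative statement of the same kind.

Lemmas~\ref{lemcomp} and~\ref{lemgauge} restate a part of Okni\'nski's structure theory of linear semigroups~\cite{Ok}, and we do not claim them as new. We have phrased them through the passage from $PQ$ to $QP$, which Shitov uses to lower the order in Lemma~7 of~\cite{Sh}. The construction in Theorem~\ref{thmsharp} iterates the mechanism of Okni\'nski's example of intermediate growth, and further linear examples appear in~\cite{CO}. Relatively free semigroups of intermediate growth, including rates that involve iterated logarithms, were studied by Shneerson~\cite{Shn1, Shn2}. The polytopes in Theorem~\ref{thmtri} come from~\cite{DJK, JT}, and the proof of Lemma~\ref{lemconvex} follows that of Szemer\'edi's cube lemma.

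\section{Further work}

Theorems~\ref{thmmain} and~\ref{thmsharp} place the number of logarithms needed for order $n$ between $n-2$ and $1+n(n+1)/2$, and we do not know its true order of magnitude. We also do not know whether two generic tropical $3\times3$ matrices already grow exponentially. Finally, our results give no new bound on the length of the shortest identity of $\R^{n\times n}$.

\end{document}
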